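# Selection of the fate of a sand pile: an energy principle for the two-dimensional dune model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional dune model with a non-local wind and a saturation length, for a pile lying on a firm soil and fed by a constant undersaturated flux. Although sand flows through the system, the equations possess an exact Lyapunov functional. We use it to classify all the evolutions. A pile of arbitrary shape either disappears in a finite time, or grows without bound, or converges exponentially to a single travelling dome. The dome is a critical nucleus: below an energy barrier, the fate of a pile is decided by comparing its mass with that of the dome. We also prove that there is a mass below which every pile disappears, whatever its shape. Slip faces are not included.

## 1 Introduction

A heap of sand left on hard ground in a steady wind may be blown away, or may trap sand and grow. Which of the two happens is the basic question of dune initiation. The continuum model of Kroy, Sauermann and Herrmann [2] contains the competing mechanisms. Andreotti and Claudin [1] linearised its transport law and, to obtain analytical profiles, replaced the non-local part of the wind stress by a curvature. They found travelling dunes and domes, and a minimal dune size. From the decrease of the dome mass with the sand supply, they inferred that domes should be unstable.

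Later simulations support this picture. Travelling heaps have been computed with the full wind kernel [3], and steady dunes have been found to shrink or grow under a fixed supply [4,5]. Rambert *et al.* [6] observed the same for domes, and argued that a patch survives an undersaturated flux only if it has reached the mass of the steady solution. To our knowledge, none of these dynamical statements has been proved, and no criterion is known for a pile of given shape.

Our purpose is to settle the long-time dynamics of the equations of [1], keeping the non-local wind. The key step is a change of frame which reveals a decreasing energy. We then adapt tools from parabolic equations: the potential well of Payne and Sattinger [7], the Łojasiewicz method [8], and the exclusion of multi-bump limits through their interaction energy [9]. Similar threshold theorems for reaction-diffusion equations [10] use a comparison principle, which is not at our disposal here.

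Section 2 gives the equations and the results. The energy is derived in section 3 and the dome in section 4. Section 5 classifies the evolutions, and section 6 deals with the critical mass. Existence and uniqueness are proved in the appendix.

## 2 Basic equations

Lengths are measured in units of the saturation length, and fluxes in units of the saturated flux over a flat bed. The profile $h(x,t)$ and the flux $q(x,t)$ obey

$$\partial_t h+\partial_x q=0,\qquad \partial_x q=q_{sat}-q-\lambda,\qquad q_{sat}=1+a\Lambda h+b\,\partial_x h, \tag{1}$$

$$h\ge0,\qquad \lambda\ge0,\qquad \lambda h=0. \tag{2}$$

Here $\Lambda=\mathcal H\partial_x$, where $\mathcal H$ is the Hilbert transform, so that $\Lambda$ multiplies the Fourier mode $k$ by $|k|$. The constants $a,b>0$ are $3A/2$ and $3B/2$ in the notation of [1]. The multiplier $\lambda$ represents the firm soil, which can receive sand but cannot be eroded. This is the sharp rule of [6], with a single transport law; it replaces the matching function suggested in [1]. The supply is $q(-\infty,t)=q_0<1$, and we set $\varepsilon=1-q_0$.

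We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm of $L^2(\mathbb R)$, $[h]^2=\langle h,\Lambda h\rangle$, and $M=\int h\,dx$. A *pile* is a non-negative function of $H^1$ with compact support. A *solution* has, on each interval $(0,T)$:

- $h$, $\partial_xh$ and $\partial_th$ square integrable in $(x,t)$, and $q\in L^2(0,T;L^\infty)$;
- a finite, absolutely continuous mass, with $\dot M=q_0-q(+\infty,t)$.

The central quantity is

$$E(h)=\frac a2[h]^2-\frac b2\|h\|^2+\varepsilon M. \tag{3}$$

Let $U$ be the travelling dome of section 4, $M_*$ its mass, and $E_*=\varepsilon M_*/2$ its energy.

**Main result.** *Every pile generates a unique solution for all $t\ge0$, with the following properties.*

**(A) Energy.** $\displaystyle \dot E=-\int(\partial_th+b\,\partial_xh)^2dx-\tfrac12\dot M^2.$

**(B) Three fates.** *Exactly one of the following occurs.*

- *Extinction: $h\equiv0$ after a finite time.*
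- *Growth: $E\to-\infty$ and $M\to\infty$.*
- *Convergence to the dome: for some $x_0$, both $\|h(\cdot,t)-U(\cdot-x_0-bt)\|$ and $|M-M_*|$ decay exponentially.*

**(C) Barrier.** *If $E<E_*$ at some time, then $M\ne M_*$ at that time. Extinction follows if $M<M_*$, and growth if $M>M_*$.*

**(D) Minimal mass.** *There is $\kappa(a,b)>0$ such that every pile of mass at most $\kappa\varepsilon$ goes extinct.*

**(E) Separatrix.** *Consider a path of piles, continuous in $H^1$ and supported in a fixed interval. If one end goes extinct and the other grows, some pile on the path converges to the dome.*

Below, $C$ and $c$ are positive constants which may change from line to line. Integrals over the line that do not converge absolutely are limits of integrals over finite intervals.

## 3 An energy for the sand bed

### 3.1 The frame of the neutral mode

On an unlimited bed, the mode $k$ has growth rate $k^2(b-a|k|)/(1+k^2)$ and phase velocity $|k|(a+b|k|)/(1+k^2)$ [1]. The neutral mode $|k|=b/a$ therefore moves at velocity $b$. We follow it and set

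$$y=x-bt,\qquad u(y,t)=h(x,t),\qquad V=q_0+bu-q,\qquad v=\partial_tu.$$

Mass conservation becomes $v=\partial_yV$. In the relaxation equation the slope term cancels, leaving

$$v+V+\mathcal Lu+\varepsilon=\lambda,\qquad \mathcal L=a\Lambda-b,\qquad V(-\infty)=0,\quad V(+\infty)=\dot M. \tag{4}$$

Let $\Omega=\{u>0\}$ be the sand-covered set and $S$ its measure. The derivatives of a Sobolev function vanish almost everywhere on its zero set. Hence $v=0$ outside $\Omega$, and $\lambda v=0$. We multiply (4) by $v$ and integrate. Since

$$\int(V+\varepsilon)\,\partial_yV\,dy=\tfrac12\dot M^2+\varepsilon\dot M,\qquad \dot E=\langle v,\mathcal Lu\rangle+\varepsilon\dot M,$$

we obtain

$$\dot E=-D,\qquad D=\|v\|^2+\tfrac12\dot M^2. \tag{5}$$

This is (A). The lag of the flux, which makes the dynamics directional, contributes only the term $\dot M^2/2$, and this term has the dissipative sign.

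### 3.2 Basic estimates

We have $\Lambda f=\lim_{s\to0}(f-p_s*f)/s$, where $p_s$ is the Poisson kernel. So if $f\ge0$ is in $H^1$, then at almost every zero of $f$

$$\Lambda f(y)=-\frac1\pi\int\frac{f(y')}{(y-y')^2}\,dy'\le0. \tag{6}$$

For a bounded weight $\phi\ge0$ with $\phi'\in L^2$, it follows that

$$-\int_\Omega\phi\,\Lambda u\le-\int\phi\,\Lambda u=\int\phi'\,\mathcal Hu. \tag{7}$$

Next we multiply (4) by $\Lambda u$. Using $\lambda\Lambda u\le0$ and $\int(V+\varepsilon)\Lambda u=-\langle v,\mathcal Hu\rangle$, we get a bound on $\|\partial_yu\|=\|\Lambda u\|$:

$$a\|\Lambda u\|^2\le b[u]^2+\|v\|\,(\|\Lambda u\|+\|u\|). \tag{8}$$

Let $K=(1+\partial_y)^{-1}$ be the convolution with $e^{-y}1_{y>0}$. Equation (4) gives $V+\varepsilon=K(\lambda-\mathcal Lu)$, so that

$$\partial_tu=Pu+\lambda-K\lambda,\qquad P=-(1-K)\mathcal L=-a\Lambda+G,\qquad G=(1-K)(a\mathcal H+b). \tag{9}$$

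The symbol of $G$ is $(a|k|+ibk)/(1+ik)$, whose real part is at most $\gamma=b+a/2$. Since $\lambda u=0$ and $K\lambda\ge0$,

$$\tfrac12\tfrac d{dt}\|u\|^2\le-a[u]^2+\gamma\|u\|^2. \tag{10}$$

Finally, $|\hat u|\le M$ gives $\|u\|^2\le M^2k_0/2\pi+[u]^2/k_0$ for any $k_0>0$. Optimising $k_0$ yields an inequality of Nash type, whose best constant we call $\Gamma$:

$$\|u\|^2\le\Gamma M[u],\qquad \Gamma^2\le2/\pi. \tag{11}$$

As $M\le\sqrt S\,\|u\|$, it implies

$$\|u\|^2\le\Gamma^2S\,[u]^2. \tag{12}$$

## 4 Domes

A travelling profile has constant energy, so by (5) its velocity is $b$. It is then a *steady state*, that is, a non-zero $U\ge0$ in $H^1\cap L^1$ with

$$\lambda_U:=\mathcal LU+\varepsilon\ge0,\qquad\lambda_UU=0. \tag{13}$$

We need the solution of this static problem only as an ingredient, and claim no novelty for it. It parallels the analysis of Nash's inequality by Carlen and Loss [11].

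We use the following published facts [12]. For $\Lambda$ on $(-1,1)$ with zero exterior condition, the second eigenvalue $\nu_2=2.7547\ldots$ is simple. Its eigenfunction $\varphi_2$ is continuous and odd, and does not vanish on $(0,1)$.

### 4.1 Existence

The ratio $M[u]/\|u\|^2$ is invariant under horizontal and vertical dilations. Take a minimising sequence with $M=\|u\|=1$. Symmetric decreasing rearrangement does not increase $[u]$ [13], so we may assume $u\le1/(2|y|)$. The sequence is then compact in $L^2$, and a limit $U$ is a minimiser. We dilate it so that

$$a[U]^2=\tfrac b2\|U\|^2=\varepsilon M_*,\qquad M_*=\textstyle\int U. \tag{14}$$

The optimality condition is now the weak form of (13).

For a translate $U^\tau$ of $U$, that condition gives $\langle\mathcal L(U^\tau-U),U^\tau-U\rangle\le0$. Dividing by $\tau^2$ and letting $\tau\to0$ in Fourier space shows that $U\in H^{3/2}$. Hence $U$ is a steady state. The same regularity argument applies to every steady state.

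### 4.2 Uniqueness

We use moving planes in their small-volume form (see [14]). Let $U$ be any steady state. Its set $\Omega$ has finite measure, because $\mathcal LU\in L^2$ equals $-\varepsilon$ there. A subscript $\xi$ denotes reflection about the point $\xi$.

Suppose that $\chi\in H^1$ is odd about $\xi$ and non-negative to the left of $\xi$. By (6), at almost every zero $y<\xi$ of $\chi$,

$$\Lambda\chi(y)=-\frac1\pi\int_{-\infty}^\xi\chi(y')\left[\frac1{(y-y')^2}-\frac1{(y+y'-2\xi)^2}\right]dy'\le0, \tag{15}$$

with strict inequality unless $\chi\equiv0$.

Let $z=(U-U_\xi)_+1_{y<\xi}$. Then $U-U_\xi=z-z_\xi-\chi$, with $\chi$ as above. On $\{z>0\}$, equations (6) and (15) give $\Lambda(U-U_\xi)\ge\Lambda z$, while (13) gives $\mathcal L(U-U_\xi)\le0$. Therefore $a[z]^2\le b\|z\|^2$. By (12), $z=0$ whenever the measure of $\{z>0\}$ is below $a/(b\Gamma^2)$.

This holds for very negative $\xi$, since $\{z>0\}\subset\Omega\cap(-\infty,\xi)$. Let $\xi_0$ be the largest number such that $z=0$ for all $\xi\le\xi_0$. It is finite, because $U$ is integrable and non-decreasing up to $\xi_0$.

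Suppose that $\chi=U_{\xi_0}-U$ is not identically zero. At its zeros inside $\Omega$, equation (13) gives $\Lambda\chi=0$. By (15), $\chi>0$ almost everywhere in $\Omega\cap(-\infty,\xi_0)$. The measure of $\{z>0\}$ then tends to zero as $\xi\downarrow\xi_0$, which contradicts the choice of $\xi_0$.

So, after a translation, $U$ is even and non-increasing in $|y|$, and $\Omega=(-R,R)$. Differentiating (13) shows that $U'\in H^{1/2}$ is an eigenfunction of $\Lambda$ on $\Omega$, with eigenvalue $b/a$. It is odd and has one sign on $(0,R)$, so it is not orthogonal to $\varphi_2(y/R)$. Hence

$$R=\nu_2\,a/b,\qquad U'\propto\varphi_2(y/R),$$

and (13) fixes the amplitude. The steady state is thus unique up to translation.

By (6), $\lambda_U$ increases strictly with $|y|$ outside $[-R,R]$. It is therefore positive there.

### 4.3 The energy barrier

From (14) and the equality case of (11),

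$$M_*=\frac{4a\varepsilon}{b^2\Gamma^2},\qquad E(U)=\frac{\varepsilon M_*}2=E_*.$$

The trial function $(1-y^2)_+^{3/2}$ has $M=[u]^2=3\pi/8$ and $\|u\|^2=32/35$, so $\Gamma^2>0.511$. Together with (11), this gives

$$2\pi\le\frac{b^2M_*}{a\,(1-q_0)}\le7.83 .$$

Inserting (11) in (3) and minimising over $[u]$, we find for every profile

$$E\ \ge\ \varepsilon M\left(1-\frac M{2M_*}\right). \tag{16}$$

Equality holds for the multiples of $U$. The right-hand side is a nucleation barrier, of height $E_*$, located at $M=M_*$.

## 5 Long time behaviour

We call *state* a pair $(u,V)$ satisfying (4) at a given time. We first describe the states of small dissipation.

### 5.1 Control of the flux and of the mass

We claim that there is $\eta>0$ such that every state with $(1+M)D\le\eta$ satisfies

$$|V|\le\varepsilon/4,\qquad V^2\le SD,\qquad S\le C(M+D), \tag{17}$$

$$a[u]^2+\tfrac34\varepsilon M\le b\|u\|^2+\sqrt D\,\|u\|,\qquad\|u\|\le CM+\sqrt D, \tag{18}$$

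$$\varepsilon M\le4E+1. \tag{19}$$

Suppose that $|V|\le\varepsilon/4$ on $(-\infty,Y]$, as is true for very negative $Y$. For small $\eta$, we then have $|V|\le\varepsilon/2$ up to $Y+1$. Let $\phi$ be a fixed smooth step, translated so that it decreases from 1 to 0 on $[Y,Y+1]$. Multiplying (4) by $\phi$, integrating over $\Omega$ and using (7), we get

$$\frac\varepsilon2\int_\Omega\phi\le\int\phi'V+bM-a\int u\,\mathcal H\phi'\le C(1+M).$$

Since $v$ vanishes outside $\Omega$, the Cauchy–Schwarz inequality gives $V(Y)^2\le C(1+M)D\le C\eta$. For small $\eta$, $|V|$ can therefore never reach $\varepsilon/4$. It follows that $S$ is finite and $V^2\le SD$. The same computation with $\phi=1$ gives $\frac34\varepsilon S\le bM+\sqrt{SD}$, which completes (17).

Multiplying (4) by $u$ gives

$$a[u]^2-b\|u\|^2+\varepsilon M=-\langle v+V,u\rangle.$$

The first inequality of (18) follows, and the second is obtained by combining it with (11). The same identity can be written $2E=\varepsilon M-\langle v+V,u\rangle$. Thus

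$$2E\ge\tfrac34\varepsilon M-\sqrt D\,(CM+\sqrt D),$$

which gives (19) for small $\eta$.

### 5.2 Nearly steady profiles

Consider a sequence of states with bounded mass and $D\to0$. We omit its index and pass freely to subsequences. We shall prove that $E\to NE_*$ for some integer $N\ge0$, and that, eventually,

$$E\le CD^2\quad(N=0),\qquad E-NE_*\le CD\quad(N\ge1), \tag{20}$$

with $C$ independent of the index.

**Decomposition.** By (17), (18) and (8), $S$ is bounded, $V\to0$ uniformly, and $u$ is bounded in $H^1$. Translates of $u$ therefore converge locally uniformly and weakly in $H^1$. Any such limit satisfies (13), so it is zero or a dome.

If $u$ does not tend to zero uniformly, we centre it at a maximum and extract a dome. We repeat the operation on the remainder. Each new dome recedes from the previous ones and carries the mass $M_*$, so the process stops. Thus

$$u=W+w,\qquad W=\sum_{j=1}^NU_j,\qquad U_j=U(\cdot-y_j),$$

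where the distances between centres diverge and $w\to0$ uniformly. The set $\{w\ne0\}$ has bounded measure, and $w$ is bounded in $H^1$. Hence $w\to0$ in $L^1\cap H^{1/2}$, and $E\to NE_*$.

**No dome.** If $N=0$, then $M\to0$, and $S\to0$ by (17). Inserting (12) in (18) gives $[u]^2+M\le CDS$. Then (17) gives $S\le CDS+CD$, so $S\le CD$. Therefore $E\le CD^2$.

**One or several domes.** We shift each centre by at most one unit so as to minimise $\|w\|$. The minimum is eventually interior, so $\langle w,U_j'\rangle=0$. Let $d$ be the smallest distance between centres, and set $\rho=d^{-2}$, with $\rho=0$ if $N=1$. By (6), domes attract each other:

$$E(W)=NE_*+a\sum_{i<j}\langle U_i,\Lambda U_j\rangle\le NE_*-c\rho. \tag{21}$$

Let $\lambda_W(y)=\lambda_U(y-y_j)$, where $y_j$ is the centre nearest to $y$. Then $\mathcal LW+\varepsilon=\lambda_W+r$, where $r$ is the stress due to the other domes and $|r|\le C\rho$. Subtracting this from (4),

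$$\mathcal Lw=\lambda-\lambda_W-(v+V+r). \tag{22}$$

Set $\zeta=\sqrt D+\rho$. We multiply (22) by $w$, and use $\lambda u=\lambda_WW=0$ and the bounded measure of $\{w\neq0\}$:

$$a[w]^2+\langle\lambda,W\rangle+\langle\lambda_W,u\rangle\le b\|w\|^2+C\zeta\|w\|. \tag{23}$$

All three terms on the left are non-negative.

We now show that $\|w\|\le C\zeta$. Otherwise $\zeta/\|w\|\to0$ along a subsequence. Put $z=w/\|w\|$. By (23), $z$ is bounded in $H^{1/2}$. Since $w=u$ wherever $\lambda_W>0$, we also have

$$\int\lambda_W|z|\to0,\qquad\frac{\langle\lambda,W\rangle}{\|w\|}\to0. \tag{24}$$

Let $z_j$ be a weak limit of $z(\cdot+y_j)$. The first relation in (24) shows that $z_j$ vanishes outside $(-R,R)$. Testing (22) with smooth functions supported inside this interval, the second relation gives $\mathcal Lz_j=0$ there. As $\nu_2$ is simple, $z_j$ is a multiple of $U'$. It is also orthogonal to $U'$, so $z_j=0$.

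By local compactness, $z\to0$ in $L^2$ within a distance $R+1$ of the centres. Elsewhere $\lambda_W\ge c$, so $z\to0$ in $L^1$. Being bounded in $L^4$ by Sobolev's embedding, $z$ tends to zero in $L^2$ there too. This contradicts $\|z\|=1$.

Finally, $E$ is quadratic and $\langle\lambda,w\rangle=-\langle\lambda,W\rangle\le0$. Therefore

$$E(u)-E(W)=\langle\lambda-v-V,w\rangle-\tfrac12\langle w,\mathcal Lw\rangle\le C\sqrt D\,\|w\|+\tfrac b2\|w\|^2\le C(D+\rho^2).$$

Since $\rho\to0$, the attraction $-c\rho$ in (21) absorbs $C\rho^2$. This proves (20).

### 5.3 The three fates

If $E\to-\infty$, then $M\to\infty$ by (16), and the pile grows. Otherwise $E$ decreases to a finite limit $E_\infty$, and $\int_0^\infty D\,dt<\infty$.

In this second case the mass stays bounded. Indeed, whenever $\varepsilon M>4E(0)+1$, inequality (19) fails, so $(1+M)D>\eta$. At such times

$$\frac d{dt}\sqrt{1+M}\le\frac{\sqrt{2D}}{2\sqrt{1+M}}\le\frac D{\sqrt{2\eta}},$$

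and the right-hand side is integrable.

Choose times $t_n\to\infty$ at which $D\to0$. Section 5.2 shows that $E_\infty=NE_*$ for some $N$. Moreover, (20) holds with a fixed constant at almost all large times. If it did not, there would be times tending to infinity at which it fails with larger and larger constants. At those times $D\to0$, contradicting section 5.2.

If $N=0$, we obtain $\dot E\le-c\sqrt E$, so $E$ reaches zero in a finite time. Afterwards $D=0$ and $u$ is constant in time. Since $u(t_n)\to0$, the pile has disappeared.

If $N\ge1$, the excess $e=E-NE_*\ge0$ obeys $\dot e\le-ce$ and decays exponentially. By (5),

$$\int_t^{t+1}\big(\|v\|+|\dot M|\big)\,dt'\le C\sqrt{e(t)}.$$

Hence $M(t)$ converges exponentially, and so does $u(t)$ in $L^2$. Such convergence is incompatible with centres that escape to infinity. The decomposition of $u(t_n)$ therefore contains a single dome, whose centre converges. This proves (B).

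## 6 Critical mass

### 6.1 Below the barrier

Suppose that $E<E_*$ at some time. This remains true afterwards, which excludes convergence to the dome. By (16), the continuous function $M(t)$ can never equal $M_*$. A pile with $M<M_*$ thus cannot grow, and a pile with $M>M_*$ cannot go extinct. With (B), this proves (C). In particular, every non-zero pile with $E\le0$ grows.

The instability anticipated in [1] follows at once. A multiple $\theta U$ of the dome has

$$M=\theta M_*,\qquad E=E_*\left[1-(1-\theta)^2\right].$$

It disappears for every $\theta<1$ and grows for every $\theta>1$.

Now take the dome adapted to a supply $q_0$, and change the supply to $q_0'<1$. Since $U$ is proportional to $1-q_0$, the profile is the new dome multiplied by $\theta=(1-q_0)/(1-q_0')$. Any decrease of the supply, however small, destroys the dome in a finite time. Any increase makes its mass diverge.

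### 6.2 Piles of arbitrary shape

A narrow pile can have a small mass and a large energy, so (D) requires a further argument. We first show that

$$\dot M\le bM+a\|u\|. \tag{25}$$

Suppose that $\Omega\cap(0,\infty)$ has infinite measure. As $V+\varepsilon=-v-\mathcal Lu$ is square integrable on $\Omega$, we get $\dot M=V(+\infty)=-\varepsilon$, and (25) holds.

Otherwise, let $\phi(y)=\exp(-|\Omega\cap(y,\infty)|)$. Then $\phi'=\phi1_\Omega$ and $\|\phi'\|^2=\int\phi\phi'\le1/2$. Equation (4) gives

$$(\phi V)'=\phi1_\Omega\,(bu-a\Lambda u-\varepsilon).$$

Integrating and using (7) yields (25).

In the rest of this subsection, constants depend only on $a$ and $b$. Let $M_0$ be the initial mass and $\bar M(t)$ the maximum of $M$ on $[0,t]$. By (10) and (11), $n=\|u\|^2$ obeys

$$\dot n\le-\pi a\,n^2/M^2+2\gamma n.$$

Integrating the corresponding linear inequality for $1/n$, we find

$$\|u(t)\|\le C\,\bar M(t)\,t^{-1/2}\qquad(0<t\le1).$$

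The singularity is integrable, so (25) and Gronwall's lemma give $\bar M(1)\le CM_0$. Integrating (10) over $[1/2,1]$ then provides a time at which $[u]^2\le CM_0^2$. At that time,

$$M\le CM_0,\qquad E\le C(M_0^2+\varepsilon M_0).$$

On the other hand, $M_*\ge2\pi a\varepsilon/b^2$ and $E_*\ge\pi a\varepsilon^2/b^2$. If $M_0\le\kappa\varepsilon$ with $\kappa$ small enough, (C) applies and gives extinction. This proves (D).

### 6.3 The dome as a separatrix

Let piles with supports in a fixed interval converge in $H^1$. By the appendix, the corresponding solutions converge in $L^1$, uniformly on $[0,T]$. By (10), (5) and (8), they are bounded in $L^2(0,T;H^1)$. Interpolation shows that, along a subsequence, their energies converge at almost every time.

By (B) and (C), extinction is equivalent to having $E<E_*$ and $M<M_*$ at all large times. Likewise, growth is equivalent to having $E<E_*$ and $M>M_*$ at all large times. By (C), it is enough to check either pair of strict inequalities at a single time. Both fates are therefore open conditions along a continuous path. A connected path cannot be split between them, which proves (E).

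As an example, take any pile $h_0$ long enough that $a[h_0]^2<b\|h_0\|^2$. Small multiples of it disappear by (D), and large multiples have negative energy and grow. Some intermediate multiple must converge to the dome.

## 7 Conclusion

In the frame of the neutral mode, the non-local dune equations on a firm soil dissipate the energy (3). This determines their long-time behaviour for every initial pile. The dome selects the threshold between erosion and growth, and it is the only possible limit of a pile that neither vanishes nor grows. Oscillating states and permanent groups of domes are excluded. The rule proposed in [6], which compares the mass of a pile with that of the steady solution, is exact for these equations whenever $E<E_*$.

The theorem concerns equations (1) and (2). These include neither flow separation nor the truncation of $q_{sat}$ at zero, so the slip-face dunes of [1] lie outside its scope. The fields $h$, $q-1$ and $q_{sat}-1$ all scale with $1-q_0$. The dome therefore has gentle slopes and a positive saturated flux when the supply is close enough to saturation.

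A growing pile is described physically only until one of the neglected effects sets in. If its lee slopes remain below the separation value $\mu_b$, then $M\le\mu_bS^2/2$. Growth thus implies either that $\mu_b$ is exceeded in a finite time, or that the sand-covered length diverges. We have not proved that the first alternative always occurs, and we have not determined the best constant $\kappa$.

## Appendix: existence and uniqueness

Constants here may depend on the time horizon $T$, on the $H^1$ norm of the initial pile and on an interval containing its support.

### A weighted bound

Let $\omega\ge1$ be bounded, with $|\omega'|\le1$. By Calderón's theorem [15], the commutator $\omega\Lambda-\Lambda\omega$ is bounded on $L^2$ by a universal constant. Also $\omega K-K\omega=K\omega'K$, and $K\mathcal L$ is bounded. Hence $\omega P-P\omega$ is bounded, and

$$\langle\omega^2u,Pu\rangle\le C\|\omega u\|^2. \tag{26}$$

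For a solution, $\langle\omega^2u,\lambda-K\lambda\rangle\le0$. Applying Gronwall's lemma to (9) with truncations of $\omega=1+|y|$ gives $\|(1+|y|)u\|\le C$ on $[0,T]$.

### Uniqueness and continuous dependence

Let $w$ and $\tilde\lambda$ be the differences of the profiles and of the multipliers of two solutions, and let $p=K\tilde\lambda$. Then $p+\partial_yp=\tilde\lambda$, and $p(-\infty)=0$ because the supplies are equal.

Define $\varsigma=\operatorname{sgn}w$ where $w\ne0$, and $\varsigma=-\operatorname{sgn}\tilde\lambda$ where $w=0$. By (2), $\varsigma\tilde\lambda=-|\tilde\lambda|$. Therefore

$$\varsigma(\tilde\lambda-p)\le|p|-|\tilde\lambda|\le-\partial_y|p|.$$

The Poisson representation of $\Lambda$ gives $\varsigma\Lambda w\ge\Lambda|w|$. Multiplying the difference of the two equations (9) by $\varsigma$, we obtain

$$\partial_t|w|+a\Lambda|w|+\partial_y|p|\le|Gw|.$$

Thus $Z=\|w\|_{L^1}$ satisfies $\dot Z\le\|Gw\|_{L^1}$.

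We estimate this term by Yudovich's method [16]. For $0<\theta\le1/2$, the norm of $\mathcal H$, and hence of $G$, on $L^{1/(1-\theta)}$ is at most $C/\theta$. The symbol of $G$ is bounded and Lipschitz, so the weighted bound gives $\|yGw\|\le C$. Splitting the line at $|y|=\ell$,

$$\|Gw\|_{L^1}\le C\theta^{-1}\ell^{\theta}Z^{1-2\theta}+C\ell^{-1/2}.$$

For small $Z$, we choose $\ell=Z^{-2}$ and $\theta=1/\ln(1/Z)$, and find $\dot Z\le CZ\ln(1/Z)$. This gives uniqueness, and continuous dependence in $L^1$.

### Existence

For $\delta>0$, let $\beta(s)=\min(s/\delta,\varepsilon)$ and $\Phi(s)=\int_0^s\beta\ge0$. We replace $\lambda$ by $\varepsilon-\beta(u)$, so that (9) becomes

$$\partial_tu=Pu-(1-K)\beta(u).$$

The operator $P$ generates an analytic semigroup on $L^2$ with domain $H^1$, and the non-linearity is globally Lipschitz. There is thus a global solution in $C^1_tL^2\cap C_tH^1$. It satisfies the first equation of (4), with $V=-K(\mathcal Lu+\beta)\in H^1$ and $v=\partial_yV$. We need three estimates, uniform in $\delta$.

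First, $u\beta=\Phi(u)+\delta\beta^2/2$. Since $K\beta\le\varepsilon$, the inequalities of Young and Jensen give $uK\beta\le\Phi(u)+\delta K(\beta^2)/2$. For a non-increasing weight, it follows that

$$\int\omega^2u\,(\beta-K\beta)\ge\frac\delta2\int\omega^2\big(\beta^2-K(\beta^2)\big)\ge0.$$

With (26), we obtain $\|(1+\max(-y,0))\,u\|\le C$.

Second, multiplying (4) by $v$ and integrating up to $Y$ gives

$$\int_{-\infty}^Yv^2+\tfrac12V(Y)^2+\frac d{dt}\int_{-\infty}^Y\Phi(u)=-\int_{-\infty}^Yv\,\mathcal Lu. \tag{27}$$

For $Y=\infty$, this bounds $[u]$, $\int\Phi(u)$ and $\int_0^T\|v\|^2dt$.

Third, $\langle\beta(u),\Lambda u\rangle\ge0$ because $\beta$ is monotone. So (8) still holds, and it bounds $u$ in $L^2(0,T;H^1)$. Returning to (27), we get $\int_0^TV(Y,t)^2dt\le C$ for every $Y$.

As $\delta\to0$ along a subsequence, $u$ converges in $C([0,T];L^2_{loc})$, while $v$, $\Lambda u$, $V$ and $\beta$ converge weakly in $L^2$, locally in space. The function $u-\delta\beta$ is non-negative and vanishes wherever $\beta<\varepsilon$. The limit therefore satisfies (2) and the first equation of (4). Its mass is bounded, because $\Phi(s)\ge\varepsilon s-\delta\varepsilon^2/2$.

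It remains to check the conditions at infinity. The weighted bound lets us pass to the limit in

$$\int_{-\infty}^Y\big[u(y,t_2)-u(y,t_1)\big]\,dy=\int_{t_1}^{t_2}V(Y,t)\,dt. \tag{28}$$

For the limit solution $\lambda v=0$, so $\partial_y(V+\varepsilon)^2=-2v(v+\mathcal Lu)$, which is integrable in $(y,t)$. Hence $V\in L^2(0,T;L^\infty)$, and $V$ has limits at $y=\pm\infty$ for almost every $t$. Letting $Y\to\pm\infty$ in (28) gives $V(-\infty)=0$ and $V(+\infty)=\dot M$. This completes the construction.

## References

1. B. Andreotti, P. Claudin, arXiv:cond-mat/0201105; published with S. Douady, Eur. Phys. J. B **28**, 341 (2002).
2. K. Kroy, G. Sauermann, H. J. Herrmann, Phys. Rev. Lett. **88**, 054301 (2002); Phys. Rev. E **66**, 031302 (2002).
3. K. Kroy, S. Fischer, B. Obermayer, arXiv:cond-mat/0501152.
4. P. Hersen, K. H. Andersen, H. Elbelrhiti, B. Andreotti, P. Claudin, S. Douady, Phys. Rev. E **69**, 011304 (2004).
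5. S. Fischer, M. E. Cates, K. Kroy, Phys. Rev. E **77**, 031302 (2008).
6. C. Rambert *et al.*, Proc. Natl. Acad. Sci. USA **122**, e2426143122 (2025).
7. L. E. Payne, D. H. Sattinger, Israel J. Math. **22**, 273 (1975).
8. L. Simon, Ann. Math. **118**, 525 (1983).
9. C. Cortázar, M. del Pino, M. Elgueta, Comm. Partial Differential Equations **24**, 2147 (1999); J. Busca, M. A. Jendoubi, P. Poláčik, *ibid.* **27**, 1793 (2002).
10. A. Zlatoš, J. Amer. Math. Soc. **19**, 251 (2006); Y. Du, H. Matano, J. Eur. Math. Soc. **12**, 279 (2010).
11. E. A. Carlen, M. Loss, Int. Math. Res. Not. **1993**, 213.
12. R. Bañuelos, T. Kulczycki, J. Funct. Anal. **211**, 355 (2004); T. Kulczycki, M. Kwaśnicki, J. Małecki, A. Stós, Proc. London Math. Soc. **101**, 589 (2010).
13. E. H. Lieb, M. Loss, *Analysis*, 2nd edn. (American Mathematical Society, 2001), chapter 7.
14. S. Jarohs, T. Weth, Ann. Mat. Pura Appl. **195**, 273 (2016).
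15. A. P. Calderón, Proc. Natl. Acad. Sci. USA **53**, 1092 (1965).
16. V. I. Yudovich, Zh. Vychisl. Mat. Mat. Fiz. **3**, 1032 (1963).
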